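\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Maximum scattered linear sets from semilinear maps without eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis and Lavrauw showed that no scattered $\F_q$-linear set of $\PG(r-1,q^n)$ has rank larger than $rn/2$. Completing earlier constructions, Csajb\'ok, Marino, Polverino and Zullo proved that this rank occurs whenever $rn$ is even. We give a short, self-contained proof of their theorem. It uses only linear algebra and the fact that a non-injective map from a finite set to itself is not surjective, and in the essential case $r=3$ one formula serves for all $q$ and all even $n$. We also recover the binomial form of their examples and describe the associated MRD-codes.
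\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $r,n\geq 2$, and let $V$ be an $r$-dimensional $\F_{q^n}$-space. An $\F_q$-subspace $U$ of $V$ of dimension $k$ defines the \emph{$\F_q$-linear set}
\[
L_U=\{\la u\ra_{\F_{q^n}} \colon u\in U\setminus\{0\}\}
\]
of \emph{rank} $k$ in $\PG(V,\F_{q^n})=\PG(r-1,q^n)$. The \emph{weight} of a point $\la v\ra_{\F_{q^n}}$ is $\dim_{\F_q}(U\cap\la v\ra_{\F_{q^n}})$. Both $U$ and $L_U$ are called \emph{scattered} when no weight exceeds $1$, that is, when
\begin{equation}\label{scattered}
u\in U\setminus\{0\},\quad \lambda\in\F_{q^n},\quad \lambda u\in U
\qquad\Longrightarrow\qquad \lambda\in\F_q .
\end{equation}
They are \emph{maximum scattered} if, in addition, $k$ is as large as possible.

The bound $k\leq rn/2$ for scattered linear sets is due to Blokhuis and Lavrauw \cite{BL}. For even $r$ it is attained by a simple example \cite[Theorem 2.5.5]{Lav}. For odd $r$ and $n=2t$ the problem reduces, by direct sums \cite[Theorem 3.1]{BGMP}, to finding a scattered linear set of rank $3t$ in $\PG(2,q^{2t})$. Ball, Blokhuis and Lavrauw \cite{BBL} found one for $t=2$. Bartoli, Giulietti, Marino and Polverino \cite{BGMP} considered the subspaces $\{\omega x+f(x)\colon x\in\F_{q^{3t}}\}$ of $\F_{q^{6t}}$, with $f$ a monomial or a binomial, and settled the cases $3\nmid t$, $q\equiv 1\pmod 3$ and $q=2$. Finally, Csajb\'ok, Marino, Polverino and Zullo \cite[Theorems 2.3 and 2.4]{CMPZ} found suitable binomials for every $q$ and every $t\geq 2$, so that the bound is sharp whenever $rn$ is even.

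Their proof has three steps. A degree estimate for an auxiliary polynomial gives a binomial defining a non-scattered linear set of $\PG(1,q^{3t})$. A count of cosets gives a multiple $f$ of this binomial such that $f(x)/x$ never lies in $\F_{q^t}$. The conclusion then comes from \cite[Proposition 2.7]{BGMP}, which is proved by elimination in a system of equations over $\F_{q^{3t}}$ and by passing to the adjoint of $f$. As far as we know, this has remained the only proof covering all parameters. It is the one reported in the survey \cite{PZ}, and the recent probabilistic existence theorem for $h$-scattered subspaces \cite{GN} takes the case $h=1$ from the papers above.

In Section 2 we give a simpler proof, which quotes no earlier result. We keep from \cite{BGMP} the shape $\omega x+f(x)$ and the condition on $f(x)/x$, but we read the latter as saying that a semilinear map has no eigenvector. Its sufficiency then takes a few lines, for every such map and not just for binomials (Lemma \ref{criterion}). We are therefore free to use a map of companion type on $\F_{q^t}^3$, whose eigenvectors are governed by a single equation in one unknown (Lemma \ref{companion}). These two lemmas and the standard direct sum argument are the whole proof of the main result, Theorem \ref{main}. The field $\F_{q^{3t}}$, norms, adjoints and degree estimates play no part in it. Since \cite[Theorem 2.3]{CMPZ} also prescribes a binomial form for $f$, we derive that statement separately in Proposition \ref{binomial}.

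Some further ingredients have precedents. The first paragraph of the proof of Lemma \ref{criterion} is a direct argument for a special case of Baer's theorem \cite{Baer} that a collineation of a finite projective plane fixes equally many points and lines. The maps involved are thus irreducible semilinear transformations, for which see \cite{Demp}. Values missed by a non-injective map are exploited, with more elaborate counts, in \cite[Lemma 2.8]{BGMP} and \cite[Lemma 2.1]{CMPZ}. Conditions on the roots of auxiliary polynomials occur in other constructions of scattered subspaces, for instance in \cite{BMNV,LLMT}.

In Section 3 we recall how \cite{CMPZ}, extending work of Sheekey \cite{Sh}, turns maximum scattered subspaces into MRD-codes, and we write down the codes given by our construction.

\section{\texorpdfstring{Scattered linear sets of rank $rn/2$ in $\PG(r-1,q^n)$}{Scattered linear sets of rank rn/2 in PG(r-1,qn)}}

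We begin with the plane. Let $t\geq 1$, put $K=\F_{q^t}$ and $F=\F_{q^{2t}}$, and fix $\omega\in F\setminus K$. Let $V$ be a $3$-dimensional $F$-space and let $W$ be the $K$-span of an $F$-basis of $V$, for instance $V=F^3$ and $W=K^3$. Then $V=\omega W\oplus W$, and vectors of $W$ which are independent over $K$ are independent over $F$.

A map $f\colon W\to W$ is \emph{$q$-semilinear} if it is additive and $f(\alpha x)=\alpha^qf(x)$ for all $\alpha\in K$ and $x\in W$. An \emph{eigenvector} of $f$ is a vector $x\neq 0$ with $f(x)=\mu x$ for some $\mu\in K$, where $\mu=0$ is allowed. For any $q$-semilinear $f$, the set
\[
U_f:=\{\omega x+f(x)\colon x\in W\}
\]
is an $\F_q$-subspace of $V$ of dimension $3t$.

\begin{lemma}\label{criterion}
If a $q$-semilinear map $f\colon W\to W$ has no eigenvector, then $U_f$ is scattered.
\end{lemma}

\begin{proof}
First, no $2$-dimensional $K$-subspace $S$ of $W$ satisfies $f(S)\subseteq S$. Otherwise take $z\in W\setminus S$. As $W=S\oplus Kz$, there is $\mu\in K$ with $f(z)-\mu z\in S$. The additive map $v\mapsto f(v)-\mu v$ sends the finite set $S\cup\{z\}$ into the smaller set $S$, so it is not injective. A non-zero vector in its kernel is an eigenvector of $f$, a contradiction.

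To check \eqref{scattered}, suppose that
\begin{equation}\label{multiple}
\omega y+f(y)=\lambda(\omega x+f(x)),\qquad x,y\in W,\quad x\neq 0,\quad \lambda\in F.
\end{equation}
Since $x$ is not an eigenvector, $S:=\la x,f(x)\ra_K$ has dimension $2$. The right-hand side of \eqref{multiple} lies in $\la S\ra_F=\omega S\oplus S$, so $y\in S$ and $f(y)\in S$. If $x$ and $y$ were independent over $K$, they would span $S$ and we would have $f(S)\subseteq S$. Hence $y=\alpha x$ with $\alpha\in K$, and \eqref{multiple} becomes
\[
\omega(\alpha-\lambda)\,x+(\alpha^q-\lambda)\,f(x)=0 .
\]
As $x$ and $f(x)$ are independent over $F$, we get $\lambda=\alpha=\alpha^q$, so $\lambda\in\F_q$.
\end{proof}

It remains to exhibit a map without eigenvectors.

\begin{lemma}\label{companion}
There exists $c\in K$ such that
\begin{equation}\label{condc}
c\neq s^{q^2+q+1}-s^{q^2}\quad\text{for all }s\in K.
\end{equation}
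For any such $c$, the $q$-semilinear map
\[
f\colon K^3\to K^3,\qquad f(x_1,x_2,x_3)=(x_2^q,\ x_3^q,\ cx_1^q+x_2^q),
\]
has no eigenvector.
\end{lemma}

\begin{proof}
The map $s\mapsto s^{q^2+q+1}-s^{q^2}$ of $K$ to itself sends both $0$ and $1$ to $0$, so it is not surjective. This gives $c$.

Suppose that $(x_1,x_2,x_3)$ is an eigenvector, so that for some $\mu\in K$
\[
x_2^q=\mu x_1,\qquad x_3^q=\mu x_2,\qquad cx_1^q+x_2^q=\mu x_3 .
\]
Then $x_1\neq0$, since $x_1=0$ would force $x_2=x_3=0$. Non-zero multiples of eigenvectors are eigenvectors, so we may assume $x_1=1$. Write $x_2=s^q$ with $s\in K$. The three equations give in turn $\mu=s^{q^2}$, $x_3=s^{q+1}$ and $c+s^{q^2}=s^{q^2+q+1}$, contrary to \eqref{condc}.
\end{proof}

Together, the two lemmas prove the following.

\begin{theorem}\label{plane}
Let $q$ be a prime power and $t\geq 1$. Take $\omega\in\F_{q^{2t}}\setminus\F_{q^t}$ and $c\in\F_{q^t}$ satisfying \eqref{condc}. Then
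\[
\{(\omega x_1+x_2^q,\ \omega x_2+x_3^q,\ \omega x_3+cx_1^q+x_2^q)\colon x_1,x_2,x_3\in\F_{q^t}\}
\]
defines a scattered $\F_q$-linear set of rank $3t$ in $\PG(2,q^{2t})$. \qed
\end{theorem}

We can now prove \cite[Theorem 2.4]{CMPZ}. The remaining steps are the standard ones from \cite{BL,Lav,BGMP}.

\begin{theorem}\label{main}
Let $q$ be a prime power and let $r,n\geq 2$ with $rn$ even. Then the maximum scattered $\F_q$-linear sets of $\PG(r-1,q^n)$ have rank $rn/2$.
\end{theorem}

\begin{proof}
If $U\subseteq\F_{q^n}^r$ is scattered and $\lambda\in\F_{q^n}\setminus\F_q$, then $U\cap\lambda U=\{0\}$ by \eqref{scattered}. Hence $2\dim_{\F_q}U\leq rn$.

The subspace $U_0=\{(x,x^q)\colon x\in\F_{q^n}\}$ of $\F_{q^n}^2$ has dimension $n$. It is scattered, because $\lambda(x,x^q)\in U_0$ with $x\neq 0$ gives $\lambda^q=\lambda$. Moreover, if each $U_j\subseteq V_j$ is scattered, then so is $\bigoplus U_j\subseteq\bigoplus V_j$, as one sees by applying \eqref{scattered} to a non-zero component of $u$.

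If $r$ is even, take the direct sum of $r/2$ copies of $U_0$. If $r$ is odd, then $r\geq3$ and $n=2t$, and we take the direct sum of the subspace in Theorem \ref{plane} and $(r-3)/2$ copies of $U_0$. In both cases we obtain a scattered subspace of $\F_{q^n}^r$ of dimension $rn/2$.
\end{proof}

The proof of the main result is now complete. Lemma \ref{criterion} also yields the binomial examples of \cite[Theorem 2.3]{CMPZ}, with the exponent $i$ of that statement equal to $1$. The final rescaling below is the idea of \cite[Lemma 2.1]{CMPZ}.

\begin{proposition}\label{binomial}
Let $q$ be a prime power, $t\geq 2$ and $\omega\in\F_{q^{2t}}\setminus\F_{q^t}$. There exist $a,b\in\F_{q^{3t}}^*$ such that
\[
\{ax^q+bx^{q^{2t+1}}+\omega x\colon x\in\F_{q^{3t}}\}
\]
defines a scattered $\F_q$-linear set of rank $3t$ in $\PG(\F_{q^{6t}},\F_{q^{2t}})=\PG(2,q^{2t})$.
\end{proposition}

\begin{proof}
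Put $Q=q^t$, $W=\F_{Q^3}$ and $V=\F_{Q^6}$. Since $\omega\notin W$, we have $V=\omega W\oplus W$, so a $K$-basis of $W$ is an $F$-basis of $V$. Every map $x\mapsto ax^q+bx^{qQ^2}$ of $W$ is $q$-semilinear. By Lemma \ref{criterion} it suffices to find one with $ab\neq0$ and without eigenvectors.

Let $\xi$ generate $W^*$, so that $\xi^{Q^2+Q+1}$ generates $K^*$, and put $\alpha=\xi^{q-1}$ and $\beta=\xi^{qQ^2-1}$. Since $1<q<Q$, neither $\alpha$ nor $\beta^Q=\xi^{q-Q}$ lies in $K$. Also, $\alpha$ and $\beta$ are not conjugate over $K$, because
\[
0<(q-1)Q^j<qQ^2-1<Q^3-1\qquad\text{for }j=0,1,2.
\]
Their minimal polynomials over $K$ are therefore distinct monic cubics, which agree at no more than two of the $Q\geq4$ elements of $K$. Writing $\N$ for the norm from $W$ to $K$, we can thus choose $\mu\in K$ with $\N(\mu-\alpha)\neq\N(\mu-\beta)$. Put
\[
h(x)=(\mu-\beta)x^q-(\mu-\alpha)x^{qQ^2}.
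\]
Both coefficients are non-zero. For $x\neq0$ the two products on the right have different norms, so $h(x)\neq0$. Hence $xK^*\mapsto (h(x)/x)K^*$ is a well-defined map of $W^*/K^*$ to itself. It is not injective, since $\xi\notin K$ and
\[
h(1)=\alpha-\beta,\qquad h(\xi)/\xi=\mu(\alpha-\beta).
\]
So it misses some coset $dK^*$, and then $d^{-1}h$ has no eigenvector.
\end{proof}

\section{The associated MRD-codes}

Let $m\geq n$, and let $\cC$ be a non-zero $\F_q$-space of $\F_q$-linear maps from $\F_{q^n}$ to an $m$-dimensional $\F_q$-space. Its \emph{minimum distance} $d$ is the least rank of a non-zero element, and $\cC$ is called a rank distance code with parameters $(m,n,q;d)$. The Singleton bound \cite{Del} states that $\dim_{\F_q}\cC\leq m(n-d+1)$, and $\cC$ is an \emph{MRD-code} when equality holds.

The next statement is \cite[Theorem 3.2]{CMPZ}. Its original proof is already short, and we include the same argument for completeness.

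\begin{theorem}\label{codes}
Let $r,n\geq2$ with $rn$ even, and let $U$ be an $\F_q$-subspace of $V=\F_{q^n}^r$ of dimension $rn/2$. Suppose that the largest weight $i$ of a point of $L_U$ is less than $n$. If $G\colon V\to\F_q^{rn/2}$ is $\F_q$-linear with kernel $U$, then the maps
\[
G_v\colon\lambda\in\F_{q^n}\mapsto G(\lambda v),\qquad v\in V,
\]
form a code of dimension $rn$ with parameters $(rn/2,n,q;n-i)$. It is an MRD-code precisely when $U$ is scattered.
\end{theorem}

\begin{proof}
For $v\neq0$, the dimension of $\ker G_v$ is the weight of $\la v\ra_{\F_{q^n}}$. So the least rank of such a $G_v$ is $n-i>0$, and the $\F_q$-linear map $v\mapsto G_v$ is injective. The Singleton bound reads $rn\leq(i+1)rn/2$, with equality exactly when $i=1$.
\end{proof}

By Theorem \ref{main}, this gives MRD-codes with parameters $(rn/2,n,q;n-1)$ for every $q$ and all $r,n\geq2$ with $rn$ even.

\begin{example}
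Let $f$ be as in Lemma \ref{companion}, and write $\omega^2=A\omega+B$ with $A,B\in K$. The map $G\colon F^3\to K^3$ given by $G(\omega x+y)=y-f(x)$, for $x,y\in K^3$, has kernel $U_f$. Put $v=\omega x+y$ and $\lambda=\omega\alpha+\beta$ with $\alpha,\beta\in K$. Then the maps
\[
(\alpha,\beta)\in K^2\ \mapsto\ \alpha Bx+\beta y-\alpha^qf(Ax+y)-\beta^qf(x)\in K^3,\qquad x,y\in K^3,
\]
form an MRD-code of dimension $6t$ with parameters $(3t,2t,q;2t-1)$.
\end{example}

\end{document}
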